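# Exchange-Stable Seat Arrangement: Which Seat Graphs Are Hard?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of deciding whether $n$ agents with cardinal preferences have an exchange-stable arrangement on a seat graph with $k$ non-isolated vertices. Ceylan, Chen, and Roy (2023) proved W[1]-hardness with respect to $k$ for cliques, stars, and matchings. They left open paths and cycles, as well as non-negative preferences.

We classify all seat graphs. The problem is W[1]-complete for every infinite class of bounded degree and W[2]-hard for every class of unbounded degree. Under the Exponential Time Hypothesis (ETH), every single seat graph requires time $n^{\Omega(k)}$, which matches brute force up to a constant factor in the exponent. For non-negative preferences, the problem is fixed-parameter tractable on paths, cycles, stars, and matchings, but W[1]-hard on a clique together with two disjoint edges.

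## 1 Introduction

In a seat arrangement problem, agents are assigned to the vertices of a *seat graph*, and each agent's utility is the sum of the values it gives to its neighbors. An arrangement is *exchange-stable* if no two agents would both gain by swapping seats. The problem Exchange-Stable Arrangement (ESA) asks whether such an arrangement exists.

Isolated seats model agents who are left out, and these agents matter. Take one edge, one isolated seat, and three agents in a cyclic order, each valuing its successor at $1$ and its predecessor at $-1$. Whichever two agents share the edge, one of them wants to leave and the third wants that seat. If all values are raised by one, every arrangement becomes stable.

Ceylan, Chen, and Roy [4] proposed the number $k$ of non-isolated seats as a parameter and observed that brute force takes time $n^{O(k)}$. We ask when one can do better, with regard to two aspects.

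**Aspect 1: Seat graph classes.** We allow any class of graphs, rather than a fixed list of shapes.

**Aspect 2: Preference structures.** We consider arbitrary and non-negative preferences. For symmetric preferences the answer is always yes [11].

**Our contributions.** Table 1 compares our results with those of [4].

| Preferences | Non-isolated seats | Known [4] | This paper |
|---|---|---|---|
| arbitrary | path, cycle | open | W[1]-complete (T1) |
| arbitrary | matching | W[1]-hard | W[1]-complete (T1) |
| arbitrary | clique, stars | W[1]-hard | W[2]-hard (T1) |
| arbitrary | any infinite class | – | W[1]-hard (T1) |
| arbitrary | any fixed graph | time $n^{O(k)}$ | time $n^{\Omega(k)}$ under ETH (T2) |
| binary | unrestricted | – | FPT (T3) |
| non-negative | path, cycle, stars, matching | open | FPT (T4) |
| non-negative | unrestricted | open | W[1]-hard (T5) |

*Table 1: The complexity of ESA with respect to $k$. "T" stands for "Theorem".*

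1. For arbitrary preferences, no infinite class of seat graphs is easy, and the exponent $\Theta(k)$ is optimal for each graph individually. The case of paths and cycles answers the question in the conclusion of [4].
2. For non-negative preferences, a stable arrangement on a path, a long cycle, or a union of stars always exists once $n$ is large compared with $k$. If each agent uses boundedly many values, this holds for every seat graph.
3. For non-negative preferences in general, the problem remains W[1]-hard.

Together these settle every entry for the decision problem ESA and the parameter $k$ that is open in Table 1 of [4].

**Paper outline.** Section 2 fixes notation. Section 3 treats arbitrary preferences and Section 4 non-negative ones. Section 5 lists what remains open.

**Related work.** The model is due to Bodlaender et al. [3] and generalizes exchange-stable roommates. Berriaud et al. [2] study paths and cycles without isolated seats. They give arbitrarily large non-negative instances with no stable arrangement, so Theorem 4 needs the surplus of agents. Kawase and Miyazaki [10] prove NP-completeness on grids. Aziz et al. [1] and Glitzner [8] study other notions of stability.

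The closest work is [4], and we build on two of its ideas. The first is to impose constraints through auxiliary agents who are always ready to swap. The second is to obtain a kernel by finding $k$ agents with very regular mutual preferences.

## 2 Preliminaries

Let $[t]=\{1,\dots,t\}$. An instance consists of $n$ agents, rational values $\mathsf{sat}_p(q)$ for all distinct agents $p,q$, and an $n$-vertex seat graph. We say that $p$ *values* $q$ at $\mathsf{sat}_p(q)$. An *arrangement* is a bijection from agents to seats. Agent $p$ *envies* $q$ if swapping their seats strictly raises the utility of $p$. Two agents *block* if they envy each other. An arrangement is *stable* if no two agents block.

Let $H$ be the seat graph without its isolated vertices. It has $k$ vertices, maximum degree $\Delta$, and maximum matching size $\mu$. Agents on $H$ are *seated*, and the others are *isolated*. A seated agent has between $1$ and $k-1$ neighbors, and it is *unhappy* if its utility is negative. We write $\mathrm{ESA}(\mathcal H)$ for the restriction to $H\in\mathcal H$, and $\mathrm{ESA}(H)$ if $H$ is fixed.

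**Observation 1.** *Two isolated agents never block. An isolated agent $p$ and a seated agent $q$ block if and only if $q$ is unhappy and the values that $p$ gives to the neighbors of $q$ have a positive sum.*

We use the following known facts, where $h$ is the solution size and $N$ is the number of vertices.

- **(F1)** Independent Set is W[1]-hard and Dominating Set is W[2]-hard with respect to $h$. The former reduces to the latter in polynomial time with the same $h$ [5, Chapter 13]. In both problems, $h$ can be increased by adding isolated vertices.
- **(F2)** Under ETH, there is $\gamma>0$ such that 3-Coloring on $\nu$ vertices has no $O(2^{\gamma\nu})$-time algorithm [9].
- **(F3)** Under the Strong ETH (SETH), for all $h\ge3$ and $\varepsilon>0$, Dominating Set has no $O(N^{h-\varepsilon})$-time algorithm [12].
- **(F4)** Deciding whether exactly $h$ of some given binary-encoded integers have a given sum is W[1]-hard with respect to $h$ [6].
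- **(F5)** Deciding whether a finite structure satisfies an existential first-order sentence is in W[1] with respect to the length of the sentence [7].

## 3 Arbitrary Preferences

In this section we prove our two main theorems. Graphs are counted up to isomorphism.

**Theorem 1.** *Let $\mathcal H$ be a decidable class of graphs without isolated vertices. With respect to $k$, the problem $\mathrm{ESA}(\mathcal H)$ is*

1. *polynomial-time solvable if $\mathcal H$ is finite,*
2. *W[1]-complete if $\mathcal H$ is infinite and has bounded maximum degree,*
3. *W[2]-hard if $\mathcal H$ has unbounded maximum degree.*

**Theorem 2.** *Under ETH, there are constants $c>0$ and $k_0$ such that for every $H$ with $k\ge k_0$, the problem $\mathrm{ESA}(H)$ has no $O(n^{ck})$-time algorithm. Under SETH, it has no $O(n^{\Delta-\varepsilon})$-time algorithm for any $\varepsilon>0$ if $\Delta\ge3$.*

We give three reductions: one for large $\Delta$, one for large $\mu$, and one for graphs in which both are small. They use only integer values of absolute value $O(k^3)$. All three rely on a gadget that controls which agents may be unhappy.

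Given a family $\mathcal Q$ of sets of agents, call a seated agent *protected* if it has a neighbor in every $Q\in\mathcal Q$.

**Lemma 1.** *Let $A$ be a set of agents with integer preferences, and let $\mathcal Q$ be a nonempty family of subsets of $A$. In polynomial time we can add $O(k^2|\mathcal Q|)$ agents, called enforcers, such that the following hold for arrangements on $H$ plus isolated seats.*

- *(a) In a stable arrangement, every unhappy agent is protected.*
- *(b) If an enforcer is seated, then some agent is unhappy.*
- *(c) If no enforcer is seated, then no enforcer envies a protected agent.*

*Proof.* Let $W\ge1$ bound the absolute values within $A$. For each $Q\in\mathcal Q$ and each *index* $i\in\mathbb Z_{2k+1}$, create $k+1$ enforcers of type $(Q,i)$. At least one of each type is always isolated. Agents in $A$ value every enforcer at $-kW$. An enforcer of type $(Q,i)$ values

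- agents in $Q$ at $-k$, and agents in $A\setminus Q$ at $1$;
- enforcers of index $i+1$ at $k$, those of index $i-1$ at $-k-1$, and all other enforcers at $-1$.

(a) Suppose that $q$ is unhappy and has no neighbor in some $Q\in\mathcal Q$. If no neighbor of $q$ is an enforcer, then $q$ blocks with an isolated enforcer of type $(Q,0)$. Otherwise, some index $j$ occurs among the neighbors of $q$ while $j-2$ does not. This is because $2$ generates $\mathbb Z_{2k+1}$ and not all indices occur. An isolated enforcer of type $(Q,j-1)$ gets at least $k-(k-2)>0$ at the seat of $q$, so the two block.

(b) An agent in $A$ next to an enforcer has utility at most $(k-2)W-kW<0$. If there is no such agent, then enforcers fill a whole component of $H$. Each edge of this component contributes $-1$ or $-2$ to the sum of its utilities, so one of these enforcers is unhappy.

(c) At such a seat, an enforcer gets at most $-k+(k-2)<0$. ∎

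A *proper placement* of $A$ puts $k$ distinct agents of $A$ on $H$ so that none is unhappy and no two of them block. For $\mathcal Q=\{\emptyset\}$ nobody is protected, so Lemma 1 and Observation 1 give the following.

**Corollary 1.** *Deciding whether $A$ has a proper placement on $H$ reduces to $\mathrm{ESA}(H)$ in polynomial time.*

In the next three lemmas, the input graph $\hat G$ has vertex set $[N]$, and $\hat N[a]$ is the closed neighborhood of $a$ in $\hat G$. Each reduction takes time polynomial in $N+k$.

**Lemma 2.** *Dominating Set with $h=\Delta$ reduces to $\mathrm{ESA}(H)$ with $n=O(k^2N)$.*

*Proof.* Assume $N\ge\Delta$. The set $A$ consists of an agent $t$, an agent $x_a$ for each $a\in[N]$, and $k-\Delta-1$ *fillers*. The values within $A$ are as follows.

- Agent $t$ values everyone at $-1$.
- Each $x_a$ values $t$ at $k$ and everyone else at $-1$.
- Fillers value everyone at $0$.

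Apply Lemma 1 with the sets $\{x_b: b\in\hat N[a]\}$ for $a\in[N]$.

Suppose that $\hat G$ has a dominating set of size $\Delta$. Put $t$ on a vertex of degree $\Delta$, put the agents of the dominating set around it, and put the fillers on the rest of $H$. Only $t$ is unhappy, and it is protected. Neither an enforcer nor an isolated $x_a$ envies $t$, so no isolated agent blocks. Fillers envy nobody. A seated $x_a$ has utility $k+1$ minus the degree of its seat, so it can gain only by moving to a seat of smaller degree. Hence it does not envy $t$, and no two such agents envy each other. The arrangement is stable.

Conversely, every arrangement has an unhappy agent. If an enforcer is seated, this is Lemma 1(b). Otherwise, either $t$ is seated and unhappy, or $t$ is isolated and some $x_a$ is seated and unhappy. In a stable arrangement this agent is protected, so its at most $\Delta$ neighbors yield a dominating set. ∎

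The second reduction represents a vertex of $\hat G$ by two adjacent agents. It does not need to control where in $H$ they sit.

**Lemma 3.** *Independent Set with $h=\mu$ reduces to $\mathrm{ESA}(H)$.*

*Proof.* We use Corollary 1. Create agents $x_a,y_a$ for each $a\in[N]$, and $k-2\mu$ fillers who value everyone at $0$.

- The *partners* $x_a$ and $y_a$ value each other at $k$.
- For each edge $\{a,b\}$ of $\hat G$ with $a<b$, set $\mathsf{sat}_{x_a}(x_b)=\mathsf{sat}_{y_b}(y_a)=2k^2$ and $\mathsf{sat}_{x_b}(x_a)=\mathsf{sat}_{y_a}(y_b)=-2k$.
- All other values given by $x_a$ and $y_a$ are $-1$.

Given an independent set of size $\mu$, put its pairs of partners on the edges of a maximum matching, and put the fillers on the rest of $H$. A seated non-filler has utility $k+1$ minus the degree of its seat. It is therefore not unhappy, and it can gain only by moving to a seat of smaller degree. Fillers envy nobody. So the placement is proper.

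Conversely, consider a proper placement. No $x_a$ is next to an $x_b$ with $\{a,b\}\in E(\hat G)$. Otherwise, among all agents $x_b$ having such a neighbor, the one with the largest index would have utility at most $k-2k<0$. The same holds for the $y$-agents, by taking the smallest index. Thus each seated non-filler must be next to its partner, and has utility at most $k$. Counting seats shows that at least $\mu$ pairs are seated.

Suppose that the pairs of $a<b$ are seated and $\{a,b\}\in E(\hat G)$. Swapping $x_a$ and $y_b$ puts $x_a$ next to $x_b$ and $y_b$ next to $y_a$. Both then get at least $2k^2-2k(k-2)>k$, so they block. Hence the seated pairs yield an independent set. ∎

If $\mu$ and $\Delta$ are both small, most seats lie in an independent set of $H$, and the two agents representing a vertex cannot be neighbors. We seat them far apart and tie them together through envy.

**Lemma 4.** *If $h=\lceil k/2\rceil-3\mu-\Delta\ge1$, then Independent Set with this $h$ reduces to $\mathrm{ESA}(H)$.*

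*Proof.* We again use Corollary 1.

**Choosing seats.** Let $C$ be a vertex cover of $H$ with $|C|\le2\mu$, and let $I=V(H)\setminus C$. Let $T\subseteq C$ be inclusion-minimal such that the set $I_T$ of its neighbors in $I$ has size at least $|I|/2$. By minimality, $|I_T|<|I|/2+\Delta$. Let $I_S=I\setminus I_T$, and let $S\subseteq C\setminus T$ be inclusion-minimal such that every vertex in $I_S$ has a neighbor in $S$.

Again by minimality, each $t\in T$ has a neighbor in $I_T$ that is adjacent to no other vertex of $T$. Likewise, each $t\in S$ has a neighbor in $I_S$ that is adjacent to no other vertex of $S\cup T$. Fix one such neighbor for each $t$ and call it the *anchor* of $t$.

Each of $I_S$ and $I_T$ contains at least $|I|/2-\Delta-|C|\ge k/2-3\mu-\Delta$ non-anchors. So we can choose distinct non-anchors $u_1,\dots,u_h\in I_S$ and $v_1,\dots,v_h\in I_T$. Give each $u_i$ an adjacent *host* in $S$, and each $v_i$ an adjacent host in $T$. Remove from $S$ and $T$ all vertices that host nothing; their anchors no longer count as anchors. For $t\in S\cup T$, let $b_t\ge1$ be the number of vertices that $t$ hosts. For $t\in T$, let $d_t$ be its number of neighbors in $S$.

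**Agents.** Each of the $k-2h$ vertices other than the $u_i$ and $v_i$ gives one *fixed agent* with the same name. Fixed agents that are neither hosts nor anchors are *fillers*. For $i\in[h]$ and $a\in[N]$, create an agent $x_{i,a}$, who is a *guest* of the host of $u_i$, and an agent $y_{i,a}$, who is a guest of the host of $v_i$. We say that $x_{i,a}$ *conflicts* with $y_{j,b}$ if $b\in\hat N[a]$ and $(i,a)\ne(j,b)$.

**Preferences.** A *$T$-anchor* is the anchor of a host in $T$.

- A host $t\in S$ values its anchor at $b_t$ and its guests at $-1$. It values each member of $T$ that is not adjacent to $t$ in $H$ at $-k$.
- A host $t\in T$ values its anchor at $kb_t-d_t$ and each member of $S$ at $1$. It values its guests and all other $T$-anchors at $-k$.
- A $T$-anchor values all $x$-agents at $-1$.
- All other values given by fixed agents are $0$.
- Agent $y_{i,a}$ values its host at $k$, all $x$-agents and $T$-anchors at $-2k$, and everyone else at $-1$.
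- Agent $x_{i,a}$ values its host at $k$, the anchor of the host of $v_i$ at $3k^2$, and all other $T$-anchors at $-2k$. It values $y_{i,a}$ at $-6k^2$, conflicting $y$-agents at $10k^2$, and everyone else at $-1$.

**From an independent set to a proper placement.** Let $\{a_1,\dots,a_h\}$ be independent. Put $x_{i,a_i}$ on $u_i$, put $y_{i,a_i}$ on $v_i$, and put each fixed agent on its own vertex. No two seated agents conflict. All fixed agents have utility $0$. Each guest has utility $k+1$ minus the degree of its seat, which is positive. No two seated agents block:

1. Anchors and fillers give no positive values, so they envy nobody.
2. A host in $S$ can gain only by ending up next to its anchor. It thus envies at most that anchor and some fillers.
3. A host in $T$ does not envy another host in $T$. It would sit next to the other's anchor but not its own, and so get at most $-k+(k-2)<0$.
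4. A guest does not envy a host $t\in T$. The only $T$-anchor at that seat is the anchor of $t$. If the guest is $x_{i,a_i}$ and $t$ hosts $v_i$, it would get at most $3k^2-6k^2+k<0$. In every other case it would get at most $k-2k<0$.
5. A guest envies another guest only if the latter's seat has smaller degree, since all neighbors of these seats lie in $C$.

**From a proper placement to an independent set.** We first determine the structure of the placement.

**Claim 1.** *In a proper placement, exactly $h$ of the $x$-agents are seated, and each has utility at most $k$. Every host in $T$ is seated next to its anchor and envies every seated $x$-agent.*

*Proof of Claim 1.* Nobody is unhappy. Hence each seated $y$-agent is next to its host, and no $x$-agent is next to a $y$-agent or a $T$-anchor. So each seated $x$-agent is also next to its host, and has utility at most $k$.

A seated host $t\in S$ is next to at most $b_t$ of its guests. It is also not next to any member of $T$ that it values at $-k$. Consequently, a seated host $t\in T$ has at most $d_t$ neighbors from $S$. If $g$ of its guests are next to it, its utility is at most $k(b_t-g)$, so $g\le b_t$.

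Thus at most $h$ of the $x$-agents and at most $h$ of the $y$-agents are seated. There are only $k-2h$ fixed agents, so all these bounds are attained and all fixed agents are seated. In particular, each $t\in T$ has $g=b_t\ge1$ and utility exactly $0$. It is next to its anchor, since otherwise its utility would be at most $d_t-k<0$.

At the seat of an $x$-agent, $t$ would be next to a member of $S$, and next to no $y$-agent or $T$-anchor. So it would get at least $1$. ⋄

By Claim 1, no seated $x_{i,a}$ envies a host in $T$. This has two consequences.

First, $y_{i,a}$ is seated. Otherwise $x_{i,a}$ would get at least $3k^2-2k(k-2)>k$ by swapping with the host of $v_i$.

Second, no seated $y$-agent conflicts with $x_{i,a}$. Otherwise $x_{i,a}$ would get at least $10k^2-6k^2-2k(k-2)>k$ by swapping with that agent's host.

So any two different seated agents $x_{i,a}$ and $x_{j,b}$ satisfy $b\notin\hat N[a]$. The $h$ seated $x$-agents therefore give an independent set of size $h$. ∎

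We now combine the reductions. Let
$$h(H)=\max\{\Delta,\ \mu,\ \lceil k/2\rceil-3\mu-\Delta\}.$$
The first term, plus three times the second, plus the third is at least $k/2$. Hence $h(H)\ge k/10$. By Lemmas 2–4 and (F1):

$(\star)$ *For every $H$, Independent Set with $h\le h(H)$ reduces to $\mathrm{ESA}(H)$ in time polynomial in $N+k$.*

*Proof of Theorem 1.* Statement 1 follows by brute force. If $\mathcal H$ is infinite, then given $h$ we can compute some $H\in\mathcal H$ with $k\ge10h$, and $(\star)$ gives W[1]-hardness. If the degree is unbounded, we can compute some $H\in\mathcal H$ with $\Delta\ge h$, and Lemma 2 gives W[2]-hardness.

It remains to show membership in W[1] when $\Delta$ is bounded. We build an existential sentence with one variable $z_v$ for the agent on each $v\in V(H)$. It is the conjunction of the following conditions.

- The variables are pairwise distinct.
- For all $u\ne v$, the agents $z_u$ and $z_v$ do not block. This is one relation on the variables of the closed neighborhoods of $u$ and $v$.
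- For all $v$ and all $j\in[k+1]$, the disjunction $\bigvee_{w\in V(H)}R_{v,j}(\bar z_v,z_w)$ holds, where $\bar z_v$ lists the variables of the closed neighborhood of $v$.

To define $R_{v,j}$, list in a fixed order the agents outside $\bar z_v$ whose values for the neighbors of $z_v$ have a positive sum. Then $R_{v,j}(\bar z_v,p)$ holds if $z_v$ is not unhappy, or the list has fewer than $j$ entries, or $p$ is its $j$-th entry.

The third condition says that if $z_v$ is unhappy, then everyone on its list is seated. By Observation 1, the sentence holds exactly if a stable arrangement exists. Its length depends only on $k$. All relations have arity at most $2\Delta+2$, so they can be computed in polynomial time. Now apply (F5). ∎

*Proof of Theorem 2.* Fix $H$ and let $h=h(H)$. Split the $\nu$ vertices of a 3-Coloring instance evenly into $h$ groups. Create a vertex for each proper coloring of each group. Join two such vertices if they belong to the same group or their colorings clash. This gives an equivalent Independent Set instance with $N=O(3^{\nu/h})$.

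By $(\star)$, an $O(n^{ck})$-time algorithm for $\mathrm{ESA}(H)$ solves this instance in time $N^{O(ck+1)}=2^{O(c+1/k)\nu}$. The constants in these exponents do not depend on $H$. For small $c$ and large $k$, this contradicts (F2).

The second statement follows from (F3) and Lemma 2, whose reduction takes time $O(N^2)$ for fixed $H$. ∎

## 4 Non-negative Preferences

With non-negative preferences nobody is unhappy. By Observation 1, the task is to choose and seat $k$ agents so that no two of them block. We first show that serial dictatorship succeeds on every seat graph if agents use few values.

**Theorem 3.** *Suppose that each agent uses at most $c\ge2$ different values, all non-negative. If $n\ge c^k$, then a stable arrangement exists. Hence ESA is FPT with respect to $k+c$, and with respect to $k$ for binary preferences.*

*Proof.* Start with all agents in a pool. For $i=1,\dots,k$, remove any agent $p_i$ from the pool, and keep only a largest set of remaining agents whom $p_i$ values equally. After step $i$, the pool has at least $c^{k-i}$ agents.

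Each $p_i$ values all of $p_{i+1},\dots,p_k$ equally. So its utility at a seat is determined by the seats of $p_1,\dots,p_{i-1}$. Let $p_1,\dots,p_k$ in turn take a best free seat of $H$. Then no agent envies a later one, and the arrangement is stable. If $n<c^k$, use brute force. ∎

For the seat graphs of [4], no bound on the number of values is needed. Note that a matching is a disjoint union of stars.

**Theorem 4.** *There is a computable function $R$ with the following property. If the preferences are non-negative, $n\ge R(k)$, and $H$ is a path, a disjoint union of stars, or a cycle with $k\ge11$, then a stable arrangement exists. Hence, for non-negative preferences, ESA is FPT with respect to $k$ on paths, cycles, and disjoint unions of stars.*

*Proof.* The second statement follows from the first by using brute force when $k\le10$ or $n<R(k)$. Paths with $k\le3$ are stars, so we assume that paths have $k\ge4$.

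**A homogeneous set.** Order the agents arbitrarily. Color each set $U$ of at most $3k+3$ agents by the list of signs of all sums $\sum_{r\in U\setminus\{i\}}\pm\,\mathsf{sat}_i(r)$, for $i\in U$. Apply Ramsey's theorem [13] once for each size of $U$. For a suitable computable $R$, we obtain $3k+3$ agents among whom the sign of any sum $\sum_{r\in D}\pm\,\mathsf{sat}_i(r)$ depends only on the sequence of coefficients and on the position of $i$ relative to $D$.

Reversing the order if necessary, we may assume that each of these agents values every earlier agent at least as much as every later one. Name them $-2k,\dots,k+2$ in order. We will seat $1,\dots,k$; the others are used only in comparisons.

For seated agents $i$ and $j$, let $D$ be the set of other agents adjacent to exactly one of them. A swap changes the two utilities by sums over $D$ with opposite coefficients. Homogeneity therefore gives:

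$(\dagger)$ *If no member of $D$ lies between $i$ and $j$, then $i$ and $j$ do not block.*

In each star we call one vertex of largest degree the *center* and the others *leaves*. By non-negativity, a center never envies one of its own leaves.

By homogeneity, the functions $\mathsf{sat}_i$ are all non-increasing on earlier agents or all increasing on them. The same holds for later agents. This leaves three cases.

**Case 1: non-increasing on earlier agents.** We split the seats into sets $E$ and $F$. The first $|E|$ agents sit on $E$ and the rest on $F$. Then every agent in $F$ values each agent in $E$ at least as much as each agent in $F$.

*Stars.* Let $F$ be the set of centers. A center does not envy a leaf of another star, and $(\dagger)$ covers pairs within $E$ and within $F$.

*Paths and cycles.* Number the seats $1,\dots,k$ along $H$, and let $F$ be the even-numbered seats of degree two. Then $F$ is independent and $E$ spans at most one edge. If there is such an edge, put the last two agents $p<q$ of $E$ on it, with $q$ on a seat of degree two. Give $q$ its favorite agent of $F$ as its other neighbor.

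If $j\in F$ swaps with $e\in E$, it loses some agents of $E\setminus\{e\}$ and gains at most as many. Each agent it gains lies in $F$ or is the last agent of $E\setminus\{e\}$. So $j$ does not envy $e$. Pairs within $E$ or $F$ are covered by $(\dagger)$, except for pairs $\{i,q\}$ with $i<p$. But $q$ does not envy such an $i$, whose at most two neighbors lie in $F$.

**Case 2: increasing on earlier agents, non-increasing on later agents.** Here $i-1$ is a favorite of $i$, and $i+1$ is a favorite among the later agents.

*Stars.* Sort the stars by non-decreasing size. Fill each with consecutive agents, the center last. A center is next to its favorite, so it envies no leaf. It also does not envy an earlier center, which has at most as many leaves, each valued less. A leaf does not envy a leaf of a later star.

*Paths and cycles.* Seat $1,\dots,k$ in order along $H$. Consecutive agents are covered by $(\dagger)$. If $1<i<j-1$, then $i$ does not envy $j$: it would get $j-1$, worth at most $i+1$, and at most one more agent, worth at most $i-1$. Finally, no $j\ge3$ envies $1$. It would get $2$ in place of $j-1$. Its other neighbor, if any, would be lost, kept, or changed from $j+1$ to $k$.

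**Case 3: increasing on both sides.** Call the preferences *flat* if $\mathsf{sat}_i(l_3)\le\mathsf{sat}_i(l_1)+\mathsf{sat}_i(l_2)$ for $l_1<l_2<l_3<i$. Then any earlier agent is worth at most any two other earlier agents together.

Otherwise the reverse inequality always holds, and we call the preferences *steep*. Then, for $1\le l<i$,
$$\mathsf{sat}_i(l)\ge\mathsf{sat}_i(0)\ge2^k\,\mathsf{sat}_i(-2k).$$
So one earlier seated agent is worth at least any $k$ later agents together.

*Stars.* Fix an order of the stars. Seat all leaves in one block of consecutive agents and all centers in another, following the order of the stars within each block. Put the leaves first in the flat case and the centers first in the steep case. By $(\dagger)$, we need only consider a center $c$ and a leaf $x$ of another center $c'$.

- If $c<c'$, then $c$ values $c'$ at most as much as each of its own leaves, so it does not envy $x$.
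- If $c'<c$ in the steep case, then $x$ would trade the earlier agent $c'$ for later agents. So it does not envy $c$.
- If $c'<c$ in the flat case and $c$ has at least two leaves, then $c$ does not envy $x$. If $c$ has a single leaf $\ell$, then $x<\ell<c'$, so $x$ does not envy $c$.

*Paths.* In the steep case, seat $1,\dots,k$ in order. Consecutive agents are covered by $(\dagger)$. If $1<i<j-1$, then $i$ would lose $i-1$ and get only later agents by swapping with $j$. An agent $j\ge3$ would be left with only agent $2$ by swapping with $1$. Neither swap is a gain.

In the flat case, use the order $e_1,f_1,e_2,f_2,\dots$ along the path, where $e_1<e_2<\dots<f_1<f_2<\cdots$. By $(\dagger)$, we need only consider pairs $e_a,f_b$.

- If $a>b$, then $f_b$ would trade earlier agents for at most as many later ones, so it does not envy $e_a$.
- If $2\le a\le b$, then $e_a$ would trade $f$-agents for at most as many $e$-agents later than itself, so it does not envy $f_b$.
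- If $a=1$ and $f_b$ is an endpoint, then $e_1$ would trade $f_1$ for $e_b$, which is no gain. If $a=1$ and $f_b$ is not an endpoint, then $f_b$ would have one earlier neighbor instead of two. By flatness and non-negativity, this is no gain.

*Cycles.* Read the seated agents modulo $k$. In Case 3, $\mathsf{sat}_i(i+d)$ is non-decreasing in the *offset* $d\in[k-1]$. By homogeneity, the inequality
$$\mathsf{sat}_i(l')+\mathsf{sat}_i(r')\ge\mathsf{sat}_i(l)+\mathsf{sat}_i(r)\qquad(l<l'<i<r'<r)\tag{1}$$
holds always or never.

**Claim 2.** *Let $p,i,q,y,j,z$ be six seated agents in this cyclic order. If (1) holds, then $i$ weakly prefers $\{p,q\}$ to $\{y,z\}$, or $j$ weakly prefers $\{y,z\}$ to $\{p,q\}$. If (1) fails, the same is true with both preferences reversed.*

*Proof of Claim 2.* By symmetry, assume that the smallest of the six is $p$, $i$, or $q$. If it is $i$ or $q$, then $q<y<j<z<p$, and we apply (1) or its negation to $j$. Otherwise $p<i<q<y<j<z$. If (1) holds, then
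$$\mathsf{sat}_i(p)+\mathsf{sat}_i(q)\ge\mathsf{sat}_i(0)+\mathsf{sat}_i(y)\ge\mathsf{sat}_i(z)+\mathsf{sat}_i(y).$$
If (1) fails, then
$$\mathsf{sat}_j(y)+\mathsf{sat}_j(z)<\mathsf{sat}_j(p)+\mathsf{sat}_j(k+1)\le\mathsf{sat}_j(p)+\mathsf{sat}_j(q).\quad\diamond$$

We seat each $i$ between $i-s$ and $i+s$, for some $s$ coprime to $k$. Consider a pair $i$ and $j=i+d$ with $1\le d\le k/2$.

If (1) holds, take $s=1$. For $d\le2$, agent $i$ would trade its favorite $i-1$ for $j+1$, so it does not envy $j$. For $d\ge3$, apply Claim 2 to $i-1,i,i+1,j-1,j,j+1$.

If (1) fails, take $s=(k-1)/2$ for odd $k$, $s=k/2-1$ for $k\equiv0\pmod4$, and $s=k/2-2$ for $k\equiv2\pmod4$. Then $s$ is coprime to $k$, and $k/3\le s<k/2$ because $k\ge11$.

- If $d<s$, then $j$ would trade the offsets $s$ and $k-s$ for $s-d$ and $k-s-d$, which is no gain.
- If $d=s$, then $j$ would trade the offset $s$ for $k-2s\le s$, which is no gain.
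- If $d>s$, then $0<d-s<s<d<k-s<d+s<k$. So $j+s,\,i,\,j-s,\,i+s,\,j,\,i-s$ are in cyclic order. By Claim 2, one of $i$ and $j$ weakly prefers its own neighbors.

In every case the arrangement is stable. ∎

For non-negative preferences, a clique alone is trivial [4], and a matching alone is tractable by Theorem 4. Their combination is hard.

**Theorem 5.** *For non-negative preferences, ESA is W[1]-hard with respect to $k$, even if $H$ consists of a clique and two disjoint edges.*

*Proof.* We reduce from the problem in (F4), with integers $w_1,\dots,w_N$, target $B$, and solution size $h$. Let $W=\max\{1,|w_1|,\dots,|w_N|\}$. We may assume $N\ge h\ge4$ and $|B|\le hW$. The graph $H$ consists of a clique on $h+1$ vertices and two further disjoint edges.

Create *regular* agents $u_1,u_2,z,x_1,\dots,x_N$, in this cyclic order, and two *special* agents $s_1,s_2$.

- A regular agent values the regular agent $d$ steps ahead of it at $2^d$, and the special agents at $0$. So of two disjoint sets of other regular agents, it strictly prefers the one containing its closest predecessor among them.
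- Agent $s_1$ values $x_a$ at $2W+w_a$ and $u_1$ at $2hW+B$.
- Agent $s_2$ values $x_a$ at $2W-w_a$ and $u_2$ at $2hW-B$.
- Each $s_i$ values $z$ and $u_{3-i}$ at $2W$, and the other special agent at $0$.

All values have polynomially many bits.

Given a solution, put $z$ and the $h$ chosen agents $x_a$ on the clique, and put $\{s_1,u_1\}$ and $\{s_2,u_2\}$ on the edges. Swaps within a component change nothing. No seated agent envies $u_i$, since it would get $0$ there; for $s_i$, this swap changes nothing. No seated $x_a$ envies $s_i$, since $z$ is a closer predecessor than $u_i$. Agent $s_i$ is indifferent between its own seat and that of $z$. It does not envy $s_{3-i}$, as $2hW\pm B\ge4W$. Hence the arrangement is stable.

Conversely, consider a stable arrangement, and let $K$ be the set of regular agents on the clique. Then $|K|\ge h-1\ge3$.

Suppose that two regular agents share one of the edges. Name them $u$ and $v$ so that the arc from $u$ to $v$ in the cyclic order contains at least two members of $K$. Let $x$ be the first of these. Among $K\cup\{u\}$, the closest predecessor of $x$ is $u$, and that of $v$ lies in $K\setminus\{x\}$. So $x$ and $v$ block, a contradiction.

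Thus each $s_i$ shares an edge with a regular agent $p_i$, and $|K|=h+1$. The first member $q_i$ of $K$ after $p_i$ envies $s_i$. Stability then gives
$$\sum_{x\in K\setminus\{q_i\}}\mathsf{sat}_{s_i}(x)\le\mathsf{sat}_{s_i}(p_i).\tag{2}$$
The left side is at least $hW\ge4W$, whereas $s_i$ values everyone except $u_i$ at most $3W$. So $p_i=u_i$.

It follows that $q_1=q_2$, and that this agent is $z$ if $z\in K$. Therefore $K\setminus\{q_1\}$ consists of $h$ agents $x_a$. By (2) for $i=1$ and $i=2$, their numbers sum to at most $B$ and to at least $B$. ∎

## 5 Conclusion

For arbitrary preferences, ESA is hard with respect to $k$ on every infinite class of seat graphs. Under ETH, brute force is optimal on each seat graph up to a constant factor in the exponent.

For non-negative preferences, we settled the cases listed in [4], but we did not classify all seat graphs. Forests are a natural next case. The proof of Theorem 5 uses exponentially large values, and we do not know whether hardness persists for polynomially bounded ones. The bound $R(k)$ in Theorem 4 comes from Ramsey's theorem and is presumably far from optimal. We did not address the questions of [4] on the out-degree of the preference graph alone, or on finding a stable arrangement for symmetric preferences.

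## References

[1] H. Aziz, G. Lisowski, M. Suzuki, and J. Vollen. Neighborhood stability in assignments on graphs. arXiv:2407.05240, 2024.

[2] D. Berriaud, A. Constantinescu, and R. Wattenhofer. Stable dinner party seating arrangements. *WINE*, 2023. arXiv:2305.09549.

[3] H. L. Bodlaender, T. Hanaka, L. Jaffke, H. Ono, Y. Otachi, and T. C. van der Zanden. Hedonic seat arrangement problems. *AAMAS*, 2020. arXiv:2002.10898.

[4] E. Ceylan, J. Chen, and S. Roy. Optimal seat arrangement: What are the hard and easy cases? *IJCAI*, pages 2563–2571, 2023. arXiv:2305.10381.

[5] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[6] R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science*, 141:109–131, 1995.

[7] J. Flum and M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.

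[8] F. Glitzner. Designing pairwise-stable agent seating arrangements. arXiv:2607.27102, 2026.

[9] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 63(4):512–530, 2001.

[10] S. Kawase and S. Miyazaki. Computational complexity of envy-free and exchange-stable seat arrangement problems on grid graphs. arXiv:2411.10719, 2024.

[11] S. Massand and S. Simon. Graphical one-sided markets. *IJCAI*, pages 492–498, 2019.

[12] M. Pătraşcu and R. Williams. On the possibility of faster SAT algorithms. *SODA*, pages 1065–1075, 2010.

[13] F. P. Ramsey. On a problem of formal logic. *Proceedings of the London Mathematical Society*, 30:264–286, 1930.
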